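# Combined Electroweak Analysis with the W-to-Z Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

Global electroweak fits treat the measured W- and Z-boson masses as independent, although at hadron colliders they are linked by the lepton calibration. The W mass is replaced here by the ratio $M_W/M_Z$, formed for CMS with that experiment's own Z mass. Under a stated hypothesis on the CMS calibration, a bound on the covariance of its two masses is derived, giving $M_W/M_Z=0.881296\pm0.000082$. With recent inputs, radiative corrections then determine the Higgs-boson mass as $105^{+16}_{-14}$ GeV, compared to $112^{+19}_{-17}$ GeV in the latest global fit. Without the hypothesis the result is $106^{+16}_{-15}$ GeV. A second constraint, $108^{+40}_{-32}$ GeV, needs no input on the hadronic vacuum polarisation.

## 1 Introduction

In 2007 the combined electroweak data gave $M_H=76^{+33}_{-24}$ GeV within the Standard Model (SM), with a 95% C.L. upper limit of 144 GeV [1]. The mass has since been measured to be $125.13\pm0.11$ GeV, so its indirect determination now tests the SM at loop level. The most recent results are $112^{+19}_{-17}$ GeV from the Gfitter group [2] and $111^{+19}_{-17}$ GeV from the Particle Data Group [3]. The leading constraint comes from $M_W$.

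What the SM predicts from its couplings is, however, the ratio $M_W/M_Z$, in which a common momentum-scale error cancels. Measuring this ratio is an old idea [4]. It is pointed out in [5] that ATLAS and DØ effectively do so, and that fits typically neglect this. In the present analysis that correlation is included, and the cancellation is extended to the CMS measurement [6], which dominates the world average. Only published numbers are used, and the fit is solved in closed form.

## 2 Measurements

The starting point is the data set of [2], with hats denoting measured values:

- $\hat M_W=80362.5\pm7.7$ MeV and $\hat M_Z=91187.9\pm2.0$ MeV;
- $M_t=172.52\pm0.33\pm0.50$ GeV, where the second error covers the relation to the pole mass;
- $\Delta\alpha^{(5)}_{had}=0.02758\pm0.00010$ and $\alpha_S=0.1177\pm0.0009$;
- $\sin^2\theta^{\rm lept}_{\rm eff}=0.23150\pm0.00016$ from LEP and SLD, and $0.23149\pm0.00021$ from hadron colliders.

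The last two average to $0.231496\pm0.000127$. The errors of $\hat M_W$ and $\hat M_Z$ are called $\sigma_W$ and $\sigma_Z$, and $r=0.8813$ is the approximate mass ratio.

The W-mass average, which excludes the discrepant CDF result, combines CMS, ATLAS, DØ, LHCb and LEP-II. Their errors are 9.9, 15.9, 23, 32 and 33 MeV [6,7]. Inverse-variance weighting gives $w=0.57$ for CMS and $k=0.33$ for ATLAS and DØ together. These values approximate the weights of the correlated average and are varied below.

ATLAS and DØ calibrate their leptons on the LEP value of $M_Z$. An error $\epsilon$ in that value therefore enters their W masses as $r\epsilon$. The covariance of a minimum-variance average with any of its inputs equals the variance of the average, so that

$$\mathrm{Cov}(\hat M_W,\hat M_Z)=k\,r\,\sigma_Z^2 . \tag{1}$$

CMS calibrates on the $J/\psi$ instead. Besides $M_W^C=80360.2\pm9.9$ MeV, it reports a dimuon Z mass lying $2.2\pm4.8$ MeV below its reference value of 91188.0 MeV [6]. Thus $M_Z^C=91185.8$ MeV, with error $\sigma_C=4.8$ MeV.

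This number is not an independent measurement of $M_Z$, because the world average enters its assigned uncertainty, and it is not used in [2]. The muon momenta are not corrected to that average, however. Moreover, only the ratio $M_W^C/M_Z^C$ is needed below, from which a uniform scale error drops out to first order whatever its origin.

The precision of this ratio depends on

$$c=r\,\mathrm{Cov}(M_W^C,M_Z^C),$$

for which no published value is available to this analysis. Let $\delta_j$ be the momentum-scale error in region $j$ of the detector, normalised to MeV of W mass, with covariance matrix $C$. To first order, the calibration errors of $M_W^C$ and $rM_Z^C$ are weighted means $a^T\delta$ and $b^T\delta$, with $\sum a_j=\sum b_j=1$. The following **hypothesis** is made.

1. Regional errors are independent or positively correlated: $C_{ij}\ge0$.
2. The two analyses weight each region equally to within a factor of two: $b_j/2\le a_j\le 2b_j$.
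3. The published calibration uncertainties measure $a^TCa$ and $b^TCb$, and the other errors of the two masses are uncorrelated.

The second condition is motivated by the common data set, the common acceptance $|\eta|<2.4$, and the similar transverse-momentum ranges of 26–56 and 26–60 GeV.

Under this hypothesis $c=a^TCb$, and the vectors $a-b/2$ and $2b-a$ have no negative component. Hence

$$0\le(a-b/2)^TC\,(2b-a)=\tfrac52\,a^TCb-a^TCa-b^TCb ,$$

which is an inequality of Diaz–Metcalf type [8]. CMS quotes a calibration uncertainty of 4.6 MeV on $M_Z^C$. On $M_W^C$ it quotes 4.8 or 4.4 MeV, depending on the definition of the impact, and the smaller value is taken. It follows that

$$c\ \ge\ \tfrac25\left[4.4^2+(4.6\,r)^2\right]\ \mathrm{MeV}^2=14.3\ \mathrm{MeV}^2 . \tag{2}$$

This corresponds to a correlation of 0.8 between the calibration errors. The lower end of (2) is used as the value of $c$.

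A different assumption gives a similar number. The dimuon fit is dominated by the calibration, and should thus come close to minimising $b^TCb$ at fixed $\sum b_j$. At the exact minimum all components of $Cb$ are equal. Then $a^TCb=b^TCb=16.4\ \mathrm{MeV}^2$ for any $a$, without conditions 1 and 2. This is the familiar property of efficient estimators [9].

The new pseudo observable is written in mass units as $W=M_0\,M_W/M_Z$, with the constant $M_0=91187.9$ MeV. For any fixed number $t$, the combination

$$\hat W=\hat M_W-r\left[t\,(M_Z^C-M_0)+(1-t)(\hat M_Z-M_0)\right] \tag{3}$$

is an unbiased estimate of $W$, up to negligible second-order terms. The hypothesis affects only its error. Equation (1) and $\mathrm{Cov}(\hat M_W,M_Z^C)=wc/r$ give

$$\mathrm{Var}\,\hat W=\sigma_W^2+t^2r^2\sigma_C^2-2twc+(1-t)(1-t-2k)\,r^2\sigma_Z^2 , \tag{4}$$

$$K\equiv\mathrm{Cov}(\hat W,\hat M_Z)=-(1-t-k)\,r\,\sigma_Z^2 . \tag{5}$$

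Three cases are considered:

- Setting $t=k=0$ reproduces the conventional treatment.
- Setting $t=0$ and $k=0.33$ includes the ATLAS and DØ calibration, and does not involve $c$.
- Setting $t=w$ and $k=0.33$ also divides the CMS W mass by the CMS Z mass.

The last case yields $\hat W=80363.55$ MeV, $\mathrm{Var}\,\hat W=55.5\ \mathrm{MeV}^2$ and $K=-0.35\ \mathrm{MeV}^2$, that is

$$M_W/M_Z=0.881296\pm0.000082,\qquad 1-M_W^2/M_Z^2=0.22332\pm0.00014 .$$

Three recent developments not used in [2] define an updated set of inputs.

First, lattice QCD gives $\Delta\alpha^{(5)}_{had}=0.027821\pm0.000049$ [10]. This is 2.2 standard deviations above the dispersive value, so results are quoted for both.

Second, global analyses of parton densities give top-quark pole masses of $172.81\pm0.26$ GeV [11] and $172.29\pm0.25$ GeV [12]. Since they share data, their midpoint is taken and half their difference is added to the error in quadrature, giving $172.55\pm0.37$ GeV. A pole-mass ambiguity of 0.25 GeV [13] is added to this value. It is treated as common with the direct measurement, where it is counted as part of the 0.50 GeV. The average of the two methods is $M_t=172.54\pm0.40$ GeV.

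Third, the $O(\alpha^2\alpha_S)$ corrections raise the predicted $M_W$ by about 3 MeV [14], and new four-loop QCD terms lower it by 0.8 MeV [15]. A net shift of $+2.2$ MeV is applied. The former corrections had accounted for an estimated 3 MeV of the 4 MeV theory error [14]. The remainder, 2.6 MeV, is rounded up to 3 MeV. The prediction for the mixing angle is left unchanged, with its theory error of $4.3\cdot10^{-5}$ [2].

## 3 Combined Electroweak Analysis

The SM predictions are taken from the parametrisations used in [2], namely [16] for $M_W$ and [17] for $s=10^5\sin^2\theta^{\rm lept}_{\rm eff}$. They are expanded around the inputs of [2], in the manner of [18].

With $L=\ln(M_H/125.13\ \mathrm{GeV})$, the Higgs-mass dependence is $(-57.7L-8.4L^2)$ MeV for $W$ and $46.1L+5.4L^2$ for $s$. Both are linear in

$$h=L+0.14\,L^2$$

to better than 0.2 MeV and 0.4, respectively, for $|L|<0.5$. The coefficients are collected in Table 1. The derivative of $W$ with respect to $M_Z$ is $1.260-r=0.379$, where 1.260 is that of $M_W$.

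| | $W$ [MeV] | $s$ |
|---|---|---|
| Value at $h=0$ | 80355.9 | 23150.5 |
| per unit of $h$ | $-57.7$ | $+46.1$ |
| per MeV of $M_Z$ | $+0.379$ | $-0.719$ |
| per GeV of $M_t$ | $+5.98$ | $-2.96$ |
| per $10^{-4}$ of $\Delta\alpha^{(5)}_{had}$ | $-1.81$ | $+3.49$ |
| per $10^{-3}$ of $\alpha_S$ | $-0.67$ | $+0.33$ |

*Table 1: SM predictions at the inputs of [2], before the shift of 2.2 MeV, and their derivatives.*

Let $d=(d_1,d_2)$ be the measured values of $(W,s)$ minus the predictions at $h=0$. Let $(x_p,y_p)$ be the derivatives for the four parameters $p$ in Table 1, and $\sigma_p$ their errors. With independent theory errors $\tau_W$ and $\tau_s$, the covariance matrix of $d$ is

$$\begin{aligned}
V_{11}&=\mathrm{Var}\,\hat W-2x_ZK+\textstyle\sum_p x_p^2\sigma_p^2+\tau_W^2,\\
V_{22}&=12.73^2+\textstyle\sum_p y_p^2\sigma_p^2+\tau_s^2,\\
V_{12}&=-y_ZK+\textstyle\sum_p x_py_p\sigma_p^2 .
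\end{aligned}\tag{6}$$

For a linear model with Gaussian errors, this is equivalent to fitting the four parameters together with $h$. Minimising $\chi^2=(d-gh)^TV^{-1}(d-gh)$ with $g=(-57.7,\,46.1)$ gives

$$\hat h=\frac{g^TV^{-1}d}{g^TV^{-1}g},\qquad \sigma_h=\left(g^TV^{-1}g\right)^{-1/2}. \tag{7}$$

The results are listed in Table 2.

| Fit | Inputs | Treatment | $d_1$ | $d_2$ | $V_{11}$ | $V_{22}$ | $V_{12}$ | $\hat h\pm\sigma_h$ | $M_H$ [GeV] |
|---|---|---|---|---|---|---|---|---|---|
| 1 | as in [2] | conventional | 6.6 | $-0.9$ | 98.2 | 198.0 | $-16.5$ | $-0.094\pm0.157$ | $114^{+19}_{-17}$ |
| 2 | as in [2] | $t=w$ | 7.7 | $-0.9$ | 88.9 | 198.0 | $-14.2$ | $-0.110\pm0.150$ | $112^{+18}_{-16}$ |
| 3 | updated | conventional | 8.6 | $-9.2$ | 81.5 | 187.0 | $-8.2$ | $-0.160\pm0.142$ | $106^{+17}_{-15}$ |
| 4 | updated | $t=0$ | 8.6 | $-9.2$ | 78.6 | 187.0 | $-7.3$ | $-0.160\pm0.140$ | $106^{+16}_{-15}$ |
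| 5 | updated | $t=w$ | 9.7 | $-9.2$ | 72.2 | 187.0 | $-5.9$ | $-0.174\pm0.134$ | $105^{+16}_{-14}$ |
| 6 | updated, dispersive $\Delta\alpha$ | $t=w$ | 5.3 | $-0.8$ | 74.7 | 196.2 | $-10.7$ | $-0.080\pm0.139$ | $115^{+17}_{-16}$ |

*Table 2: Residuals, covariances and fit results, in the units of Table 1.*

Fit 1 tests the reduction to two observables, which omits the widths, the Z cross section and the partial-width ratios. It reproduces the errors of the full fit [2], and its central value to 0.1 standard deviations. Fixing $h=0$ and fitting $M_t$ instead gives $173.6\pm1.5$ GeV, in agreement with [2] to the digits quoted.

The effect of the mass ratio is seen by comparing fits 1 and 2, or fits 3 and 5. The two boson masses contribute $65.6\ \mathrm{MeV}^2$ to $V_{11}$ in the conventional treatment, $62.7\ \mathrm{MeV}^2$ for $t=0$, and $56.3\ \mathrm{MeV}^2$ for $t=w$. The total reduction exceeds the $6.4\ \mathrm{MeV}^2$ that an exact knowledge of $M_Z$ would remove from the conventional fit.

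The main result is fit 5:

$$M_H=105^{+16}_{-14}\ \mathrm{GeV}.$$

This is a 14% constraint, to be compared with 16% in [2,3] and 37% in [1]. It lies 1.3 standard deviations below the measured mass. The one-sided 95% C.L. upper limit, obtained from $h<\hat h+1.645\,\sigma_h$, is 131 GeV. It becomes 145 GeV with the dispersive vacuum polarisation, mainly through the higher central value. With $h=0$ and $M_t$ free, the inputs of fit 5 give $M_t=174.3\pm1.3$ GeV.

The dependence on the hypothesis is simple. The covariance $c$ enters only $V_{11}$, with slope $-2w^2=-0.65$. For $c=16.4$, $9$ and $0\ \mathrm{MeV}^2$, fit 5 has $\sigma_h=0.133$, $0.137$ and $0.141$. It is thus more precise than the conventional fit 3 for every non-negative $c$. Fit 4 avoids the CMS Z mass altogether.

The other variations examined are small:

- Changing $w$ and $k$ by 0.05 each alters $\sigma_h$ by at most 0.6%.
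- An additional modelling error of 2 MeV on $M_Z^C$ raises $\sigma_h$ by 0.6%.
- Fully anticorrelated theory errors, the least favourable case, raise $\sigma_h$ by 4%.

The disagreement on $\Delta\alpha^{(5)}_{had}$ can be bypassed by leaving it free, as was done with earlier data in [19]. According to Table 1 it cancels in

$$q=d_1+0.519\,d_2 .$$

The corresponding combination of predictions changes by $-33.8$ MeV per unit of $h$ and by 4.44 MeV per GeV of $M_t$, but only by 0.006 MeV per MeV of $M_Z$. The LEP energy scale cancels as well because, at lowest order, both observables depend only on $\alpha/(G_FM_Z^2)$.

The same holds for the Fermi constant. Since $W/M_0$ and $s$ are dimensionless, their predictions obey

$$2G_F\frac{\partial}{\partial G_F}=M_Z\frac{\partial}{\partial M_Z}+M_t\frac{\partial}{\partial M_t}+M_H\frac{\partial}{\partial M_H},$$

neglecting light-fermion masses. A change of 0.1% in $G_F$ therefore moves $d_1$ by 18 MeV, but $q$ by less than 1 MeV.

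Fit 5 has $q=4.9\pm10.8$ MeV, so that $\hat h=-0.145\pm0.32$ and

$$M_H=108^{+40}_{-32}\ \mathrm{GeV},\qquad M_H<180\ \mathrm{GeV}\ \text{at 95\% C.L.}$$

This 33% constraint is relatively more precise than the complete analysis of [1]. It uses no evaluation of the hadronic vacuum polarisation, and is insensitive to per-mille contributions of new physics to muon decay.

## 4 Conclusions and Outlook

Using $M_W/M_Z$ as the pseudo observable removes most of the Z-mass uncertainty, and part of the momentum-scale uncertainty, from the leading electroweak constraint. With current inputs the indirect Higgs-boson mass is $105^{+16}_{-14}$ GeV, which is more precise than the global fits [2,3] and agrees with the direct measurement.

The gain is moderate. The variance of $h$ falls by 26%. One third of this reduction is due to the mass ratio, and the rest to the results of [10–15]. The CMS part of the gain rests on a hypothesis about the calibration that has not been verified against the experiment's likelihood. Without it the result is $106^{+16}_{-15}$ GeV.

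A simultaneous fit of the two masses by CMS would settle this point, and its covariance can be inserted directly in (4). The ratio will matter more as the measurements improve. The present error on $M_Z$ limits a test based on $M_W$ alone to 2.5 MeV, but a test based on $M_W/M_Z$ only to 0.8 MeV.

## References

[1] M. W. Grünewald, *Combined Electroweak Analysis*, arXiv:0709.3744.

[2] Y. Fischer et al. (Gfitter Group), arXiv:2607.09861.

[3] Particle Data Group, global electroweak fit, as quoted in arXiv:2612.19889.

[4] UA2 Collaboration, Phys. Lett. B276 (1992) 354; W. T. Giele and S. Keller, Phys. Rev. D57 (1998) 4433.

[5] *Status of the W boson mass and the future of the electroweak fit in the next decades*, arXiv:2506.01887.

[6] CMS Collaboration, Nature 652 (2026) 321, arXiv:2412.13872.

[7] ATLAS Collaboration, arXiv:2403.15085; DØ Collaboration, Phys. Rev. Lett. 108 (2012) 151804; LHCb Collaboration, JHEP 01 (2022) 036; LEP Collaborations, Phys. Rept. 532 (2013) 119.

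[8] J. B. Diaz and F. T. Metcalf, Bull. Amer. Math. Soc. 69 (1963) 415.

[9] J. A. Hausman, Econometrica 46 (1978) 1251.

[10] A. Conigli et al., arXiv:2607.03370.

[11] R. D. Ball, J. ter Hoeve and R. Stegeman, arXiv:2603.28865.

[12] A. Ablat et al., arXiv:2610.20940.

[13] A. H. Hoang, C. Lepenik and M. Preisser, JHEP 09 (2017) 099.

[14] I. Dubovyk, A. Freitas, J. Gluza and J. Usovitsch, arXiv:2603.06571.

[15] A. Maier and P. Marquard, arXiv:2610.08282.

[16] M. Awramik, M. Czakon, A. Freitas and G. Weiglein, Phys. Rev. D69 (2004) 053006, updated in hep-ph/0311148.

[17] I. Dubovyk et al., JHEP 08 (2019) 113.

[18] G. Degrassi, P. Gambino, M. Passera and A. Sirlin, Phys. Lett. B418 (1998) 209.

[19] H. Flächer et al., arXiv:0811.0009.
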